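# A short proof that the derivative of the volume along a divisor is the restricted volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vu proved that, on a compact Kähler $n$-fold, the derivative of the volume of a big class along a real divisor is $n$ times the numerical restricted volume, and that it vanishes for divisors in the non-Kähler locus. We give a short proof of the full statement. Both one-sided estimates for the derivative come from one formula, which expresses the volume as an infimum over smooth Kähler forms. The formula follows from a cut-off, the Hermitian Aubin–Yau theorem and the maximum principle. It also gives a short new proof of the transcendental Morse inequality.

## 1. Introduction

Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $n$. *Current* always means closed positive $(1,1)$-current, and $\langle T^n\rangle$ is the non-pluripolar product. A divisor or a closed form is denoted by the same letter as its class.

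The volume of a pseudoeffective class $\xi$ is $\operatorname{vol}(\xi)=\int_X\langle S^n\rangle$, where $S\in\xi$ is a current with minimal singularities. Other classes have volume $0$. A class $\alpha$ is *big* if it contains a Kähler current. Its *non-Kähler locus* $E_{nK}(\alpha)$ is the set of points at which every Kähler current in $\alpha$ has positive Lelong number.

For an irreducible hypersurface $D$ and a current $T$, put
$$r_D(T)=\int_{D_{\rm reg}}\big\langle (T|_{D_{\rm reg}})^{n-1}\big\rangle ,$$
with $r_D(T)=0$ if the potentials of $T$ are identically $-\infty$ on $D$. Let $\alpha$ be big, and for $\varepsilon\ge 0$ let $S_\varepsilon\in\alpha+\varepsilon\omega$ have minimal singularities. The *numerical restricted volume* [CT] is
$$\langle\alpha^{n-1}\rangle|_{X|D}=\lim_{\varepsilon\to0^+}r_D(S_\varepsilon).$$
It is extended linearly to real divisors.

**Theorem 1** ([Vu, Theorem 1.1]). *For every big class $\alpha$ and every real divisor $D$,*
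$$\frac{d}{dt}\Big|_{t=0}\operatorname{vol}(\alpha+tD)=n\,\langle\alpha^{n-1}\rangle|_{X|D}.$$
*If $\operatorname{Supp}D\subset E_{nK}(\alpha)$, then $\langle\alpha^{n-1}\rangle|_{X|D}=0$. Thus every hypersurface in the non-Kähler locus of $\alpha$ lies in the null locus of $\alpha$.*

The case $n=1$ is trivial, so we assume $n\ge2$.

### Previous proofs

For divisor classes on projective manifolds, the derivative formula is due to Boucksom–Favre–Jonsson [BFJ] and Lazarsfeld–Mustață [LM]. I know of three approaches in the Kähler case.

1. Witt Nyström [WN3] treated smooth $D\not\subset E_{nK}(\alpha)$, using deformation to the normal cone and partial Legendre transforms.

2. Vu [Vu] obtained the general statement. His proof uses relative non-pluripolar products and two monotonicity theorems for them, divisorial Zariski decompositions, the exact formula for the Monge–Ampère measure of an envelope, and a refinement of the main estimate of [WN1].

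3. In 2026 Tosatti [To] proved the transcendental Morse inequality conjectured in [BDPP]. He constructs currents supported on Lebesgue null sets, concentrates mass using Yau's theorem, and concludes by a Hahn–Banach argument with Gauduchon metrics. By [BFJ] and the appendix of [WN1], the derivative in any direction $\gamma$ is then $n\langle\alpha^{n-1}\rangle\cdot\gamma$. Identifying this number with the restricted volume is a further step, for which [To] refers to [WN3, Vu] or to the arguments of [BFJ].

### What is new

For a real $(1,1)$-form $\theta$, let $\theta^n_+$ equal $\theta^n$ where $\theta>0$, and $0$ elsewhere. Our proof rests on the following formula.

**Proposition 2.** *Let $Y$ be a compact Kähler $n$-fold, $L$ a Kähler class and $\beta$ a Kähler form, with $L-\beta$ big. Then*
$$\operatorname{vol}(L-\beta)=\inf\Big\{\int_Y(\sigma-\beta)^n_+\ :\ \sigma\in L\text{ a Kähler form}\Big\}.$$

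Without the constraint $\sigma>0$, this formula was conjectured by Demailly [De2]. That version follows from [To] and [KT], and [LMMQ] gives another proof using Tosatti's Hahn–Banach lemma. We use none of these results. The constraint $\sigma>0$ is what lets us read off, in a few lines each, the two inequalities needed for Theorem 1 (Corollary 3).

To my knowledge, the constrained formula, its proof, and this deduction of Theorem 1 are new. The argument needs no relative non-pluripolar products, Zariski decompositions, regularity of envelopes, deformation to the normal cone, mass concentration or Hahn–Banach duality. It reaches the restricted volume directly, without passing through $\langle\alpha^{n-1}\rangle\cdot D$.

Some ingredients are borrowed:

- Combining the equation $(\theta+dd^cu)^n=e^u\,dV$ with the maximum principle is in the spirit of Berman [Be]; see [KT] for the Hermitian setting.
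- The pointwise inequality (4.1) is the usual one behind the algebraic Morse inequalities [BDPP].
- The potential of a divisor is truncated as in [WN1].
- The expansion in Step 3 of Section 5 is that of [BFJ].

## 2. Standard tools

We use the following general facts on compact Kähler manifolds.

**(F1) Non-pluripolar products** [BT, BEGZ, WN2]. They are multilinear and put no mass on proper analytic subsets. Where the potentials are locally bounded they agree with the Bedford–Taylor products, which are continuous along decreasing sequences. If $T'$ is cohomologous to $T$ and less singular, then $\int\langle T^n\rangle\le\int\langle T'^n\rangle$.

In particular, $\int\langle T^n\rangle\le\operatorname{vol}(\xi)$ for every current $T\in\xi$. It follows that the volume does not decrease when one adds a pseudoeffective class or pushes forward by a modification.

**(F2) Volume** [Bo]. The volume is continuous, and it is positive exactly on the big cone. The function $\operatorname{vol}^{1/n}$ is concave there. If $A$ is nef, then $\operatorname{vol}(A)=A^n$.

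**(F3) Regularization** [De1; DP, Theorem 3.2]. Given a current $T\in\xi$ and $\varepsilon>0$, there is a less singular current $T'\in\xi+\varepsilon\omega$ with *analytic singularities*. This means that its potentials are locally $c\log\sum|f_j|^2+O(1)$, where $c>0$ and the $f_j$ generate a coherent ideal, and that they are smooth off the zero set of this ideal. Hence every big class contains a Kähler current with analytic singularities.

By Hironaka's theorem, there is a composition $\mu$ of blow-ups with smooth centres such that $\mu^*T'=P+[E]$. Here $E$ is an effective real divisor and $P$ is a current with bounded potentials, so the class of $P$ is nef.

**(F4) Siu's theorem** [Si]. The Lelong number of a current $T$ attains a minimum $\nu_D(T)$ on each irreducible hypersurface $D$. For distinct $D_j$ one has $T\ge\sum_j\nu_{D_j}(T)[D_j]$.

**(F5) The Hermitian Aubin–Yau theorem** (Cherrier [Ch]). Let $\chi>0$ be a smooth $(1,1)$-form, *not necessarily closed*, on a compact complex $n$-fold, and let $dV$ be a smooth positive volume form. Then there is a smooth function $v$ with
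$$\chi+dd^cv>0,\qquad(\chi+dd^cv)^n=e^v\,dV.$$

**(F6) Demailly's upper bound** [De2]. If $\theta$ is a smooth closed form in a big class, then $\operatorname{vol}(\theta)\le\int\theta_+^n$.

We recall why (F6) holds, using only basic Bedford–Taylor theory [GZ]. The envelope $V=\sup\{\varphi\le0:\varphi\ \theta\text{-psh}\}$ has minimal singularities and is locally bounded off an analytic set. By balayage, $\langle(\theta+dd^cV)^n\rangle$ is carried by $\{V=0\}$. The function $V$ attains its maximum on this set, so $\theta\ge0$ there, and $\theta+\varepsilon\omega>0$ nearby. The standard inequality for the Monge–Ampère measure of a maximum, applied to $\max(V,0)=0$, bounds the measure on $\{V=0\}$ by $(\theta+\varepsilon\omega)^n$. Now let $\varepsilon\to0$.

**Truncation.** Fix a smooth convex function $h$ on $\mathbb R$ that is constant on $(-\infty,-1]$ and satisfies $h(s)=s$ for $s\ge0$. Then $0\le h'\le1$. Suppose that $g$ is smooth off an analytic set $Z$ and tends to $-\infty$ along $Z$. Then $g_k:=h(g+k)$ is smooth everywhere, and $dd^cg_k=dd^cg$ on $\{g>-k\}$. For a Kähler form $a$,
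$$a+dd^cg>0\ \text{ off }Z\quad\Longrightarrow\quad a+dd^cg_k>0\ \text{ everywhere}.\tag{2.1}$$
Indeed, $g_k$ is constant near $Z$, and off $Z$ we have $a+dd^cg_k\ge(1-h')\,a+h'\,(a+dd^cg)$.

## 3. Proof of Proposition 2

By (F6), the volume is at most the infimum. We prove the reverse inequality.

Fix a Kähler form $\sigma_0\in L$ and put $\theta=\sigma_0-\beta$. By (F3), there are $\delta>0$ and a function $\psi$, smooth off an analytic set $Z$ and tending to $-\infty$ along $Z$, such that
$$\theta+dd^c\psi\ge\delta\sigma_0 .$$
Subtracting a constant, we may assume $\psi\le n\log\delta$.

**The cut-off.** The idea is to subtract $\beta$ only away from $Z$. Take a smooth nonincreasing function $\rho:\mathbb R\to[0,1]$ with $\rho=1$ on $(-\infty,0]$ and $\rho=0$ on $[1,\infty)$. Define
$$\theta_k=\theta+\rho(\psi+k)\,\beta .$$
These forms are smooth on $Y$, but in general not closed. They satisfy
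$$\theta\le\theta_{k+1}\le\theta_k\le\sigma_0 ,$$
and $\theta_k=\theta$ on any given compact subset of $Y\setminus Z$ once $k$ is large.

Let $\psi_k=h(\psi+k)$. The form $\theta_k+dd^c\psi_k$ is positive on all of $Y$:

- on $\{\psi>-k\}$ it is at least $\theta+dd^c\psi$;
- on $\{\psi\le-k\}$ it equals $\sigma_0+dd^c\psi_k$, which is positive by (2.1).

Apply (F5) to this form with $dV=e^{\psi_k}\sigma_0^n$, and put $u_k=\psi_k+v$. Then $u_k$ is smooth and
$$\chi_k:=\theta_k+dd^cu_k>0,\qquad\chi_k^n=e^{u_k}\sigma_0^n .$$

**The maximum principle.** We claim that $\psi\le u_{k+1}\le u_k$.

At a maximum point of $u_{k+1}-u_k$ we have $0<\chi_{k+1}\le\chi_k$. Taking $n$-th powers gives $u_{k+1}\le u_k$ at that point, hence everywhere.

A maximum point of $\psi-u_k$ lies off $Z$, and at that point $\delta\sigma_0\le\theta+dd^c\psi\le\chi_k$. Taking $n$-th powers gives $u_k\ge n\log\delta\ge\psi$ there. Hence $u_k\ge\psi$ everywhere.

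**The limit.** The $\sigma_0$-psh functions $u_k$ therefore decrease to a $\sigma_0$-psh function $u\ge\psi$. Since $\theta_k\to\theta$ and $u_k\to u$ in $L^1$, we have $\theta+dd^cu=\lim\chi_k\ge0$.

On $Y\setminus Z$ the function $u$ is locally bounded, and locally $\theta_k=\theta$ for large $k$. Bedford–Taylor continuity gives $(\theta+dd^cu)^n=e^u\sigma_0^n$ on $Y\setminus Z$. By (F1) and dominated convergence,
$$\operatorname{vol}(L-\beta)\ \ge\ \int_Ye^u\sigma_0^n\ =\ \lim_{k\to\infty}\int_Y\chi_k^n .$$

Finally, the closed form $\sigma_k=\sigma_0+dd^cu_k\in L$ satisfies
$$\sigma_k-\beta\ \le\ \chi_k\ \le\ \sigma_k .$$
The right inequality shows that $\sigma_k$ is Kähler. The left one shows that $(\sigma_k-\beta)^n_+\le\chi_k^n$. So the infimum is at most $\operatorname{vol}(L-\beta)$. ∎

## 4. Two inequalities

**Corollary 3.** *Let $A,B$ be nef classes on a compact Kähler $n$-fold $Y$, with $A-B$ big. Let $F$ be an effective divisor. Then*

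(a) $\ \operatorname{vol}(A-B)\ge A^n-nA^{n-1}\cdot B$;

(b) $\ \displaystyle\limsup_{t\to0^+}\frac{\operatorname{vol}(A-B)-\operatorname{vol}(A-B-tF)}{t}\le nA^{n-1}\cdot F$.

*Proof.* Adding the same small Kähler class to $A$ and $B$ leaves the left sides unchanged, and the right sides vary continuously. So we may assume that $A$ and $B$ are Kähler.

Fix a Kähler form $\beta\in B$. For a Kähler form $\sigma$, put $\Phi(\sigma)=\sigma^n-(\sigma-\beta)_+^n$. If $x_1,\dots,x_n>0$ are the eigenvalues of $\beta$ with respect to $\sigma$, then
$$\Phi(\sigma)=\Big(1-\prod_i\max(1-x_i,0)\Big)\sigma^n .$$
The bracket lies between $0$ and $\sum_ix_i$, so
$$0\le\Phi(\sigma)\le n\,\sigma^{n-1}\wedge\beta .\tag{4.1}$$
For every Kähler class $L$ with $L-B$ big, Proposition 2 says that
$$L^n-\operatorname{vol}(L-B)=\sup_{\sigma\in L\ \text{Kähler}}\int_Y\Phi(\sigma).\tag{4.2}$$

(a) Take $L=A$ in (4.2) and use the upper bound in (4.1).

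(b) For small $t>0$, the class $L=A-tF$ is Kähler and $L-B$ is big. Take Kähler forms $\sigma\in L$ and $a\in A$, and write $\sigma+t[F]=a+dd^cg$. The function $g$ is smooth off $F$ and tends to $-\infty$ along $F$. By (2.1), $a_k=a+dd^cg_k$ is a Kähler form in $A$, and it equals $\sigma$ on $\{g>-k\}$. Since $\Phi\ge0$,
$$A^n-\operatorname{vol}(A-B)\ \ge\ \int_Y\Phi(a_k)\ \ge\ \int_{\{g>-k\}}\Phi(\sigma).$$
Let $k\to\infty$, take the supremum over $\sigma$, and use (4.2). This gives
$$\operatorname{vol}(A-B)-\operatorname{vol}(A-B-tF)\le A^n-(A-tF)^n .$$
Divide by $t$ and let $t\to0$. ∎

## 5. Proof of Theorem 1

In Steps 1–4, $D$ is an irreducible hypersurface. Put
$$f(t)=\operatorname{vol}(\alpha+tD),\qquad R=\langle\alpha^{n-1}\rangle|_{X|D}.$$
Near $0$ the function $f^{1/n}$ is positive and concave. So the one-sided derivatives of $f$ exist, and $f'_+(0)\le f'_-(0)$. To prove $f'(0)=nR$, it suffices to show that
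$$f'_-(0)\le nR\le f'_+(0).$$

We use the following observation twice. Let $S$ have minimal singularities in a big class $\xi$, and suppose that $\nu:=\nu_D(S)>0$. Then
$$\operatorname{vol}(\xi+tD)=\operatorname{vol}(\xi)\quad\text{for all }t\ge-\nu.\tag{5.1}$$
Indeed, $S-\nu[D]$ is positive and has the same non-pluripolar mass as $S$. So the nondecreasing concave function $t\mapsto\operatorname{vol}(\xi+tD)^{1/n}$ is constant on $[-\nu,0]$, hence on $[-\nu,\infty)$.

### Step 1. A nef model

Let $0<\varepsilon\le1$. By (F3), there is a current $T_\varepsilon\in\alpha+2\varepsilon\omega$ with analytic singularities that is less singular than $S_\varepsilon$. It is then also less singular than $S_0$.

Choose $\mu:Y\to X$ as in (F3), with $\mu^*T_\varepsilon=P+[E]$ and with the strict transform $D'$ of $D$ smooth. Let $A$ be the class of $P$, and let $B=2\varepsilon\mu^*\omega$. Both classes are nef, and
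$$A-B=\mu^*\alpha-E .$$
The objects $Y,\mu,E,D',A,B$ all depend on $\varepsilon$. We record three properties.

First, $\mu^*S_0-[E]$ is positive by (F4). It lies in $A-B$ and has the same non-pluripolar mass as $S_0$. Hence
$$0<\operatorname{vol}(\alpha)\le\operatorname{vol}(A-B)\le A^n .\tag{5.2}$$
In particular, $A-B$ and $A$ are big.

Second, $r_D$ can be computed after pulling back to the compact Kähler manifold $D'$. Applying (F1) there gives
$$r_D(S_\varepsilon)\le r_D(S_\varepsilon+\varepsilon\omega)\le r_D(T_\varepsilon)\le r_D(S_{2\varepsilon}).$$
Therefore
$$r_D(T_\varepsilon)\to R\quad\text{as }\varepsilon\to0.\tag{5.3}$$

Third,
$$r_D(T_\varepsilon)\le A^{n-1}\cdot D',\qquad\text{with equality if }\nu_D(S_0)=0.\tag{5.4}$$
To see this, suppose first that $D$ lies in the polar set of $T_\varepsilon$. Then $r_D(T_\varepsilon)=0\le A^{n-1}\cdot D'$. Also $\nu_D(S_0)\ge\nu_D(T_\varepsilon)>0$, because $T_\varepsilon$ has analytic singularities. Otherwise $D'\not\subset\operatorname{Supp}E$, and $\mu$ identifies $T_\varepsilon|_D$ with $P|_{D'}$ off proper analytic subsets. Since $P$ has bounded potentials, $r_D(T_\varepsilon)=\int_{D'}(P|_{D'})^{n-1}=A^{n-1}\cdot D'$.

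### Step 2. The bound $f'_-(0)\le nR$

If $\nu_D(S_0)>0$, then $f'_-(0)=0\le nR$ by (5.1). Suppose that $\nu_D(S_0)=0$.

Since $\mu_*(A-B-tD')=\alpha-tD-\mu_*E$, (F1) gives $\operatorname{vol}(A-B-tD')\le f(-t)$. Together with (5.2), this yields
$$f(0)-f(-t)\le\operatorname{vol}(A-B)-\operatorname{vol}(A-B-tD').$$
By Corollary 3(b) and (5.4),
$$f'_-(0)\le nA^{n-1}\cdot D'=n\,r_D(T_\varepsilon).$$
Let $\varepsilon\to0$ and use (5.3).

### Step 3. The bound $f'_+(0)\ge nR$

Write the class of $D$ as $H-K$, where $H$ and $K$ are fixed Kähler classes on $X$. We use the same letters for their pull-backs to $Y$, which are nef.

For $0<t\le1$, the class $(A+tH)-tK=A+t\mu^*D$ is big. By (F1) and Corollary 3(a),
$$
\begin{aligned}
\operatorname{vol}(\alpha+2\varepsilon\omega+tD)&\ge\operatorname{vol}(A+t\mu^*D)\\
&\ge(A+tH)^n-nt\,(A+tH)^{n-1}\cdot K\\
&\ge A^n+nt\,A^{n-1}\cdot\mu^*D-nt^2(A+H)^{n-1}\cdot K .
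\end{aligned}
$$
The last line follows by expanding, since products of nef classes are nonnegative and $t\le1$. We bound its three terms:

- $A^n\ge f(0)$, by (5.2).
- $A^{n-1}\cdot\mu^*D\ge A^{n-1}\cdot D'\ge r_D(T_\varepsilon)$, by (5.4) and because $\mu^*D-D'$ is effective.
- $n(A+H)^{n-1}\cdot K\le(A+H+K)^n\le\operatorname{vol}(\alpha+2\omega+H+K)=:C$, by (F1) and (F2).

The constant $C$ is computed on $X$, so it depends neither on $\varepsilon$ nor on $\mu$. Letting $\varepsilon\to0$ with $t$ fixed gives
$$f(t)\ge f(0)+ntR-Ct^2\qquad(0<t\le1).$$
Hence $f'_+(0)\ge nR$. This proves that $f'(0)=nR$.

### Step 4. Vanishing

Suppose that $D\subset E_{nK}(\alpha)$. For small $\varepsilon>0$ the class $\alpha-\varepsilon\omega$ is big. Let $S$ be a current with minimal singularities in it. Then $S+\varepsilon\omega$ is a Kähler current in $\alpha$, so $S$ has positive Lelong number at every point of $D$. Thus $\nu_D(S)>0$, and (5.1) gives
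$$\operatorname{vol}(\alpha-\varepsilon\omega+tD)=\operatorname{vol}(\alpha-\varepsilon\omega)\qquad(t\ge0).$$
Letting $\varepsilon\to0$ shows that $f$ is constant on $[0,\infty)$. Hence $nR=f'(0)=0$.

### Step 5. Real divisors

Let $D=\sum_j\lambda_jD_j$, with $\lambda_j\in\mathbb R$ and $D_j$ irreducible. The vanishing statement follows from Step 4 by linearity.

For a class $\gamma$, let $\ell(\gamma)$ be the right derivative of $\operatorname{vol}(\alpha+t\gamma)$ at $t=0$. Since $\operatorname{vol}^{1/n}$ is concave, $\ell$ is superadditive. By Steps 2 and 3, $\ell(\lambda D_j)=n\lambda\langle\alpha^{n-1}\rangle|_{X|D_j}$ for every real $\lambda$. Therefore
$$\ell(D)\ge n\langle\alpha^{n-1}\rangle|_{X|D},\qquad\ell(-D)\ge-n\langle\alpha^{n-1}\rangle|_{X|D}.$$
Since $\ell(D)+\ell(-D)\le\ell(0)=0$, both are equalities. So the two-sided derivative exists and has the stated value. ∎

**Remark.** Corollary 3(a) also gives Tosatti's theorem [To] in full, that is, without assuming that $A-B$ is big. We may suppose that $c:=A^n-nA^{n-1}\cdot B>0$. The set of $t\in[0,1]$ for which $A-tB$ is big is open and contains $0$. On this set $\operatorname{vol}(A-tB)\ge c$ by Corollary 3(a), so the set is also closed, by (F2). It therefore contains $1$, and $\operatorname{vol}(A-B)\ge c$.
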